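# A Short Proof that Best-Response Dynamics Converges in Random Games with Correlated Payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random two-player games in which, independently at each action profile, the two payoffs are equal with probability $p$ and independent otherwise. Let $K$ be the size of the smaller action set. We give a short elementary proof that best response dynamics fails to reach a pure Nash equilibrium within $2m$ steps with probability at most $(1-p/2)^m+m^2/K$. This implies the convergence theorem of Mimun, Quattropani, and Scarsini, including their bound on the convergence time. It also weakens their hypothesis $p=K^{-o(1)}$ to $p\sqrt K\to\infty$. The same method shows that convergence fails when $p\sqrt K\to0$.

## 1. Introduction

### 1.1. The problem

When two players take turns best responding to each other, they either settle at a pure Nash equilibrium (PNE) or cycle forever. In a common-interest game they always settle. In a large game with i.i.d. continuous payoffs they almost always cycle. How much common interest does best response dynamics (BRD) need in order to settle?

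Mimun, Quattropani, and Scarsini (2024) studied this question for games in which each profile gives the players the same payoff with probability $p$. Take a sequence of such games with parameters $p_n>0$, where the smaller action set has size $K_n\to\infty$. Let $\tau_n$ be the time BRD takes to reach a PNE. Their main result (Theorem 4.6 in the arXiv version) is

$$
\frac{\log p_n}{\log K_n}\to0\quad\Longrightarrow\quad \mathsf P(\tau_n=\infty)\to0. \tag{1.1}
$$

Their Proposition 4.7 adds that, under the same hypothesis,

$$
\ell_n\to\infty\ \text{ and }\ \frac{\log p_n}{\log \ell_n}\to0\quad\Longrightarrow\quad \mathsf P(\tau_n>\ell_n)\to0. \tag{1.2}
$$

### 1.2. Our contribution

We derive (1.1) and (1.2) from a single inequality, valid for all $p$ and all sizes of the two action sets (Theorem 3.3).

The original proof follows BRD itself, whose history constrains the payoffs at every crossing of a visited row and a visited column. It bounds the probability of an early cycle by a recursion. It then waits for a run of $s_n\to\infty$ consecutive profiles with equal payoffs, and bounds the payoff at the end of the run by a Beta variable, after discarding the crossings. Finally, it tunes $s_n$ so that such a run appears in time.

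We follow instead a walk that never reuses an action. Its steps examine disjoint sets of profiles, so the payoffs it collects are exactly independent. A *single* profile with equal payoffs, reached by the player with more actions, then gives the opponent a chance of at least $1/2$ of preferring to stay rather than take an unused action. The proof reduces to one product of probabilities and one union bound. It needs no recursion, no runs, and no conditioning on the history of BRD.

Avoiding runs, whose probability is $p^{s_n}$, is also what weakens the hypothesis. Proposition 3.5, which is not needed for (1.1) or (1.2), shows that the resulting scale $K^{-1/2}$ is the right one.

### 1.3. Related literature

Amiet, Collevecchio, and Hamza (2021) proved that BRD fails with high probability in square games with i.i.d. payoffs. Mimun et al. (2024, Theorem 4.5) extended this to rectangular games. Proposition 3.5 adapts their birthday-type argument. Heinrich et al. (2023) examined the role of the order of play. Karelas, Lugosi, and Zhang (2026) studied best-response cycles in several classes of bimatrix games, using the standard view of best responses as a map on rows and columns, which we also adopt.

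The only earlier proof of (1.1) that we know is the original one. We keep its overall plan, which is to show that BRD stops before it has time to cycle. We also keep its comparison of maxima of uniform variables, and its observation that a payoff which lost a comparison is stochastically smaller than a uniform variable (Lemma 5.3 there). Both facts are proved below.

The idea of replacing BRD with a process that sees fresh payoffs comes from work on random potential games. Durand and Gaujal (2016) used an intersection-free approximation for this purpose. The closest precursor of our walk is the "independent dynamic" of Ashkenazi-Golan, Mergoni Cecchelli, and Plumb (2025), introduced for simultaneous best responses with $p=1$. It excludes previously used actions, except the one played two periods earlier. Our walk excludes that one too. Its trajectory therefore involves only one of the two payoffs at each profile, and its law does not depend on $p$.

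### 1.4. Organization of the paper

Section 2 describes the model. Section 3 introduces the walk and states the results, which are proved in Section 4. Section 5 mentions some open problems. The appendices collect the symbols and two elementary facts on uniform variables.

### 1.5. Notation

We write $[k]=\{1,\dots,k\}$. A *uniform* variable is uniform on $[0,1]$ unless another interval is named. Limits are taken as $n\to\infty$, and $K_n\to\infty$ throughout.

## 2. Preliminaries

Player A chooses one of $K^{\mathrm A}$ rows and player B one of $K^{\mathrm B}$ columns. Put $K=\min(K^{\mathrm A},K^{\mathrm B})$. Rows and columns are both called *actions*, and a *profile* is an unordered pair $\{v,w\}$ consisting of a row and a column. We write $u(w\mid v)$ for the payoff of the player who plays $w$ against $v$.

At each profile, draw two uniform variables $X,Z$ and a Bernoulli$(p)$ coin $\xi$, with all draws independent. One player receives $X$. The other receives $X$ if $\xi=1$ and $Z$ if $\xi=0$. The law of this pair of payoffs is symmetric. Hence we may decide in advance, separately at each profile, which player receives $X$, without changing the law of the game.

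Almost surely, payoffs at different profiles are different. So each action $v$ has a unique best response $\beta(v)=\arg\max_w u(w\mid v)$. BRD starts at the first row and first column, and the players best respond alternately, beginning with A. Let $x_0$ be the first column and $x_{t+1}=\beta(x_t)$. For $t\ge1$,

$$
\mathsf{BRD}(t)=\{x_{t-1},x_t\},\quad\text{and this profile is a PNE if and only if } x_{t+1}=x_{t-1}. \tag{2.1}
$$

Let $\tau$ be the first $t\ge0$ such that $\mathsf{BRD}(t)$ is a PNE, with $\tau=\infty$ if there is none.

## 3. Best response dynamics

### 3.1. BRD and a self-avoiding walk

Fix an integer $m$ with $1\le m<K$. The *walk* starts at $y_0=x_0$ and always moves to the best unused response. Formally, for $t=0,\dots,2m$, let $N_t$ be the set of responses to $y_t$ that are not among $y_0,\dots,y_t$, and put

$$
y_{t+1}=\arg\max_{w\in N_t}u(w\mid y_t),\qquad M_t=u(y_{t+1}\mid y_t).
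$$

The sizes $k_t=|N_t|$ are deterministic:

$$
k_{2j}=K^{\mathrm A}-j,\qquad k_{2j-1}=K^{\mathrm B}-j. \tag{3.1}
$$

In particular, $k_t\ge K-m\ge1$.

The responses to $y_t$ that the walk ignores are the $y_s$ with $s<t$ and $t-s$ odd. For these pairs, with $0\le s<t\le2m$, define the event

$$
R_{s,t}=\{u(y_s\mid y_t)>M_t\}.
$$

We call it a *short return* if $s=t-1$ and a *long return* if $s\le t-3$. The first lemma is deterministic.

**Lemma 3.1.** *Suppose that some return occurs. If no long return occurs, then $\tau\le2m$. If no short return occurs, then $\tau=\infty$.*

The second lemma describes the payoffs that appear in the returns.

**Lemma 3.2.** *Fix a possible trajectory $\gamma$ of $(y_0,\dots,y_{2m+1})$. The game can be sampled so that, conditionally on the walk following $\gamma$, for all pairs $(s,t)$ as above,*

$$
u(y_s\mid y_t)=\begin{cases}X_{s,t}&\text{if }\xi_{s,t}=1,\\ Z_{s,t}&\text{if }\xi_{s,t}=0,\end{cases} \tag{3.2}
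$$

*where:*

*(a) $M_0,\dots,M_{2m}$ are independent, and $M_t$ is distributed as the maximum of $k_t$ independent uniform variables;*

*(b) $X_{t-1,t}=M_{t-1}$, and for $s\le t-3$ the variable $X_{s,t}$ is uniform on $[0,M_s]$ given $M_0,\dots,M_{2m}$;*

*(c) the $\xi_{s,t}$ are Bernoulli$(p)$ and the $Z_{s,t}$ are uniform, and these variables are mutually independent and independent of the family of all the $M_t$ and $X_{s,t}$.*

### 3.2. Convergence to equilibrium

**Theorem 3.3.** *For all $K^{\mathrm A},K^{\mathrm B}\ge1$, all $p\in[0,1]$, and every integer $m\ge1$,*

$$
\mathsf P(\tau>2m)\le\Bigl(1-\frac p2\Bigr)^m+\frac{m^2}{K}.
$$

The first term bounds the probability of seeing no short return. The second bounds the probability of seeing a long one.

**Corollary 3.4.** *If $p_n\sqrt{K_n}\to\infty$, then $\mathsf P(\tau_n=\infty)\to0$, and $\mathsf P(\tau_n>\ell_n)\to0$ whenever $p_n\ell_n\to\infty$. In particular, (1.1) and (1.2) hold.*

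### 3.3. Games with almost i.i.d. payoffs

The scale $K_n^{-1/2}$ cannot be lowered, whatever the ratio between the sizes of the action sets. The next statement includes the i.i.d. case $p_n=0$.

**Proposition 3.5.** *If $p_n\sqrt{K_n}\to0$, then $\mathsf P(\tau_n<\infty)\to0$.*

## 4. Proofs

### Proofs of Section 3.1

*Proof of Lemma 3.1.* Let $t$ be the least index for which some $R_{s,t}$ occurs. For $r<t$ the best response to $y_r$ is unused, so it is $y_{r+1}$. Hence $x_r=y_r$ for all $r\le t$, and $x_{t+1}=x_s$ for some $s$ such that $R_{s,t}$ occurs.

If $s=t-1$, then $\tau\le t\le 2m$ by (2.1). If $s\le t-3$, the sequence $(x_r)$ visits the distinct actions $x_0,\dots,x_t$ and then repeats the cycle $x_s,\dots,x_t$, of length at least four. By (2.1), BRD is at a PNE at no positive time. It does not start at one either, because it never leaves a PNE. ∎

*Proof of Lemma 3.2.* Write $\gamma=(v_0,\dots,v_{2m+1})$. For $0\le t\le2m$, let the *block* $C_t$ consist of the $k_t$ profiles that contain $v_t$ and none of $v_0,\dots,v_{t-1}$. The blocks are deterministic and disjoint. The following array shows the block of each profile, with the profiles $\{v_t,v_{t+1}\}$ boxed.

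$$
\begin{array}{c|cccc}
 & v_0 & v_2 & v_4 & \cdots\\ \hline
v_1 & \boxed{0} & \boxed{1} & 1 & 1\\
v_3 & 0 & \boxed{2} & \boxed{3} & 3\\
v_5 & 0 & 2 & \boxed{4} & \cdots\\
\vdots & 0 & 2 & 4 & \ddots
\end{array}
$$

Sample the game so that, at each profile $\{v_t,w\}\in C_t$, the variable $X$ is the payoff $u(w\mid v_t)$. Let $X_{s,t},Z_{s,t},\xi_{s,t}$ be the variables drawn at $\{v_s,v_t\}$. This profile lies in $C_s$, which gives (3.2).

The walk follows $\gamma$ if and only if, for every $t$, the largest $X$ in $C_t$ is at $\{v_t,v_{t+1}\}$. So the conditioning only fixes the position of the largest $X$ within each block. The blocks remain independent, and the coins and the variables $Z$ are unaffected. This gives (c), and Fact B.1 applied to each block gives (a) and (b). ∎

### Proofs of Section 3.2

*Proof of Theorem 3.3.* We may assume $m^2<K$, since otherwise the bound is trivial. Condition on the trajectory of the walk and use Lemma 3.2. The bounds below do not depend on the trajectory, so they also hold unconditionally.

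*A short return is likely.* By (3.2) and (b), the event

$$
G_t=\{\xi_{t-1,t}=1,\ M_{t-1}>M_t\}
$$

implies $R_{t-1,t}$. By (a), (c), and Fact B.2, it has probability $p\,k_{t-1}/(k_{t-1}+k_t)$. By (3.1), we have $k_{t-1}\ge k_t$ for all odd $t\in[2m]$ if $K^{\mathrm A}\ge K^{\mathrm B}$, and for all even $t\in[2m]$ otherwise. The corresponding $m$ events $G_t$ each have probability at least $p/2$. They are independent, because they involve different coins and disjoint pairs of maxima. Therefore

$$
\mathsf P(\text{no short return})\le(1-p/2)^m. \tag{4.1}
$$

*A long return is unlikely.* Let $s\le t-3$. Given the maxima and the coin $\xi_{s,t}$, the payoff $u(y_s\mid y_t)$ is uniform either on $[0,M_s]$ or on $[0,1]$. In both cases it exceeds $M_t$ with probability at most $1-M_t$. Thus

$$
\mathsf P(R_{s,t})\le\mathsf E[1-M_t]=\frac1{k_t+1}\le\frac1{K-m+1}.
$$

The set $\{0,\dots,2m\}$ contains $m(m+1)$ pairs of opposite parity, of which $2m$ are consecutive. So there are $m(m-1)$ long returns, and

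$$
\mathsf P(\text{some long return})\le\frac{m(m-1)}{K-m+1}\le\frac{m^2}K. \tag{4.2}
$$

The last inequality is equivalent to $m(m-1)\le K$.

By Lemma 3.1, $\tau\le2m$ outside the events in (4.1) and (4.2). ∎

*Proof of Corollary 3.4.* Suppose $p_n\ell_n\to\infty$, and put $m_n=\lfloor\min(\ell_n/2,\ K_n^{1/4}p_n^{-1/2})\rfloor$. Then $p_nm_n\to\infty$, and Theorem 3.3 gives, for large $n$,

$$
\mathsf P(\tau_n>\ell_n)\le\mathsf P(\tau_n>2m_n)\le e^{-p_nm_n/2}+\frac1{p_n\sqrt{K_n}}\longrightarrow0.
$$

The choice $\ell_n=K_n$ shows that $\mathsf P(\tau_n=\infty)\to0$.

The hypothesis of (1.1) gives $p_n\ge K_n^{-1/4}$ for large $n$, so $p_n\sqrt{K_n}\to\infty$. The hypothesis of (1.2) gives $p_n\ge\ell_n^{-1/2}$ for large $n$, so $p_n\ell_n\to\infty$. This proves (1.1) and (1.2). ∎

### Proofs of Section 3.3

*Proof of Proposition 3.5.* Let $1\le m\le K/2$, and condition on the trajectory as before. The short return $R_{t-1,t}$ requires $\xi_{t-1,t}=1$ or $Z_{t-1,t}>M_t$. Its probability is therefore at most $p+1/(k_t+1)\le p+2/K$.

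For $j\in[m]$, put $t=2j$ if $K=K^{\mathrm A}$, and $t=2j-1$ otherwise. Then $k_t=K-j$, and exactly $j$ indices $s<t$ have $t-s$ odd. Let $D_j$ be the event that the largest of the $j$ variables $Z_{s,t}$ exceeds $M_t$ and that the coin at the same profile equals $0$. This event implies a return, and by Fact B.2 it has probability $(1-p)j/K$. The events $D_j$ are independent by (a) and (c), so

$$
\mathsf P(\text{no return})\le\prod_{j=1}^m\Bigl(1-\frac{(1-p)j}K\Bigr)\le e^{-(1-p)m^2/(2K)}.
$$

By Lemma 3.1, if $\tau<\infty$, then either a short return occurs or no return occurs. Hence

$$
\mathsf P(\tau<\infty)\le2mp+\frac{4m}K+e^{-(1-p)m^2/(2K)}. \tag{4.3}
$$

Put $\varepsilon_n=\max(p_n\sqrt{K_n},K_n^{-1/2})\to0$ and $m_n=\lfloor\sqrt{K_n/\varepsilon_n}\rfloor$. Then $m_np_n\le\sqrt{\varepsilon_n}$, $m_n\le K_n^{3/4}$, and $m_n^2/K_n\to\infty$. So (4.3) applies for large $n$. Since $p_n\to0$, all three terms vanish. ∎

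## 5. Conclusions and open problems

The comparison with a self-avoiding walk reduces the convergence of BRD to a race between two kinds of return. Equal payoffs produce a short return within order $1/p$ steps, whereas a long return needs at least order $\sqrt K$ steps. This places the phase transition, which Mimun et al. (2024, Section 6) proposed to examine more closely, at $p$ of order $K^{-1/2}$. Two questions are not addressed here.

(i) What is the limiting probability of convergence when $p_n\sqrt{K_n}$ tends to a positive constant and $K_n^{\mathrm A}/K_n^{\mathrm B}$ converges?

(ii) Does a similar comparison locate the transition in games with three or more players?

## Appendix A. List of symbols

| Symbol | Meaning |
|---|---|
| $K^{\mathrm A},K^{\mathrm B},K$ | numbers of rows and columns, and their minimum |
| $k_t$ | number of unused responses to $y_t$, see (3.1) |
| $M_t$ | payoff of the best unused response to $y_t$ |
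| $p$ | probability that the two payoffs at a profile are equal |
| $R_{s,t}$ | return from $y_t$ to $y_s$ |
| $u(w\mid v)$ | payoff from playing $w$ against $v$ |
| $x_t,\ y_t$ | actions chosen by BRD and by the walk |
| $X_{s,t},Z_{s,t},\xi_{s,t}$ | variables drawn at the profile $\{y_s,y_t\}$, see (3.2) |
| $\tau$ | first time at which BRD is at a PNE |

## Appendix B. Maxima of uniform variables

Let $M$ be the maximum of independent uniform variables $X_1,\dots,X_k$. Then $\mathsf P(M\le x)=x^k$ on $[0,1]$, so $\mathsf E[1-M]=1/(k+1)$. The next two facts are classical.

**Fact B.1.** *Conditioning on the position of the maximum does not change the law of $M$. Given this position and $M$, the other variables are uniform on $[0,M]$.*

*Proof.* Given $M=X_1$, the vector has constant density $k$ on $\{0\le x_2,\dots,x_k\le x_1\le1\}$. Its first coordinate has density $kx_1^{k-1}$, and given $x_1$ the others are uniform on $[0,x_1]^{k-1}$. ∎

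**Fact B.2.** *If $M'$ is the maximum of $k'$ further independent uniform variables, then $\mathsf P(M>M')=k/(k+k')$.*

*Proof.* Each of the $k+k'$ variables is equally likely to be the largest. ∎
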